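\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pb}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\HH}{\mathcal H}
\newcommand{\h}{\mathsf h}
\newcommand{\BMO}{\mathcal{BMO}}
\newcommand{\bmo}{\mathsf{bmo}}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\supp}{\operatorname{supp}}

\title[Endpoint inequalities for continuous filtrations]{Stopping times and endpoint inequalities for continuous filtrations in von Neumann algebras}
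\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the continuous time Burkholder--Gundy and Burkholder--Rosenthal inequalities of Junge and Perrin to the endpoint $p=1$, in the form of weak type estimates. The main tool is a construction of adapted Cuculescu projections in continuous time. We also settle the four problems which Junge and Perrin left open. The spaces $\h_1^c$ and $\HH_1$ embed into $L_1$, the space $\HH_1^c$ contains every integrable martingale with uniformly bounded discrete $H_1^c$-norms, and the $\BMO^c$-norm is not equivalent to the limit of the discrete norms.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In classical probability, martingale inequalities at $p=1$ are proved by stopping. One stops a martingale $X$ when it first exceeds a level $\la$, and applies the $L_2$-theory to the stopped process. This gives Burkholder's weak type inequality
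$$\la\,\mathbb P\big([X,X]^{1/2}>\la\big)\le C\|X\|_1$$
for the quadratic variation bracket, in discrete and in continuous time. Our purpose is to obtain this inequality, and the stopping times behind it, for continuous filtrations in von Neumann algebras.

Let $\M$ be a von Neumann algebra with a normal faithful normalized trace $\tau$. For discrete filtrations, the Burkholder--Gundy and Burkholder--Rosenthal inequalities for $1<p<\infty$ are due to Pisier and Xu \cite{PX} and to Junge and Xu \cite{JX}. Randrianantoanina \cite{R1,R2} proved their weak type $(1,1)$ versions by means of Cuculescu's projections \cite{Cu}. See also \cite{PR} for Gundy's decomposition and \cite{JSWZ} for distributional estimates.

Now let $(\M_t)_{0\le t\le1}$ be a right continuous filtration of $\M=\M_1$, with conditional expectations $\E_t$. We write $x_t=\E_tx$. For a finite partition $\s$ of $[0,1]$, let $t^-$ be the predecessor of $t\in\s$, and put
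$$d_t^\s x=x_t-x_{t^-},\qquad [x,x]_\s=\sum_{t\in\s}|d^\s_tx|^2,\qquad \langle x,x\rangle_\s=\sum_{t\in\s}\E_{t^-}|d^\s_tx|^2 .$$
Junge and Perrin \cite{JP} defined brackets $[x,x]_\U$ and $\langle x,x\rangle_\U$ as weak limits along an ultrafilter $\U$ on the partitions. They introduced the corresponding Hardy spaces and proved that
\begin{equation}\label{JPmain}
L_p(\M)=\HH_p=\h_p\quad\text{with equivalent norms for }1<p<\infty .
\end{equation}
Later, Hong, Junge and Parcet \cite{HJP} obtained asymmetric maximal inequalities in this setting. Jekel, Kemp and Nikitopoulos \cite{JKN1,JKN2} obtained Burkholder--Davis--Gundy inequalities for $p\ge2$ within their stochastic calculus. To our knowledge, no weak type version of \eqref{JPmain} is known. It does not follow from the discrete one by the method of \cite{JP}, since that method takes convex combinations and $L_{1,\infty}$ is not locally convex.

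To state our first result, set
$$n_\la(x)=\tau\big(\one(|x|>\la)\big)\quad\text{and}\quad \kappa_\la(x)=\tau\Big(\min\Big(\frac{|x|}{\la},\frac{|x|^2}{\la^2}\Big)\Big)\le\frac{\|x\|_1}{\la}.$$
The diagonal norm of \cite{JP} for $p=1$ is the variation $\var(x)=\sup_\s\sum_{t\in\s}\|d_t^\s x\|_1$.

\begin{theorem}\label{weak}
Let $x\in L_2(\M)$.
\begin{enumerate}
\item[(i)] There is a decomposition $x=a+b$ with $\|a\|_2+\|b\|_2\le C\|x\|_2$ such that
$$n_\la\big([a,a]_\s^{1/2}\big)+n_\la\big([b^*,b^*]_\s^{1/2}\big)\le C\kappa_\la(x)$$
for all $\la>0$ and all partitions $\s$. The same holds with $\U$ in place of $\s$.
\item[(ii)] There is a decomposition $x=\sum_{l\in\mathbb Z}j^l+y+z$ in $L_2(\M)$ such that, for all $\la>0$ and $l\in\mathbb Z$,
\begin{gather*}
n_\la\big(\langle y,y\rangle_\U^{1/2}\big)+n_\la\big(\langle z^*,z^*\rangle_\U^{1/2}\big)\le C\kappa_\la(x),\\
\var(j^l)+2^{-l}\|j^l\|_2^2\le C\tau\big((|x|-2^{l-1})_+\big).
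\end{gather*}
\end{enumerate}
\end{theorem}

In particular, the square functions in (i) and (ii) are bounded in $L_{1,\infty}$ by $C\|x\|_1$. The diagonal term in (ii) is estimated level by level, and we do not claim a weak $\ell_1$-bound for its increments. Integration in $\la$ recovers the decompositions on which \eqref{JPmain} rests, now with one decomposition for all $1<p<2$. Corollary \ref{L1} extends the weak type estimate in (i) to all of $L_1(\M)$.

The proof uses stopping times. We call \emph{stopping time} a decreasing family $q=(q_t)_{0\le t\le1}$ of projections with $q_t\in\M_t$ (compare \cite{BL}), and we write $|q|=\tau(1-q_1)$. Cuculescu's construction is a recursion in time, so it has no direct meaning here. Weak limits of discrete projections yield maximal inequalities, as in \cite{HJP}, but they provide a single projection, which is not adapted.

\begin{theorem}\label{stop}
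Let $x\in L_1(\M)$ be positive and let $\la>0$. There is a stopping time $q$ such that
$$q_tx_tq_t\le\la\quad\text{for all }t\in[0,1]\qquad\text{and}\qquad |q|\le C\,\frac{\|x\|_1}{\la}.$$
\end{theorem}

We then turn to the strong inequalities at $p=1$. Here the theory of \cite{JP} is incomplete. The spaces $\h_1^c$ and $\HH_1$ are abstract completions, so the Davis decomposition in $L_1(\M)$ is stated there with a quotient $\mathsf{Lh}_1^c$ of $\h_1^c$. It also applies only to martingales already known to be limits of bounded ones in $\HH_1^c$. The Appendix of \cite{JP} lists four problems about this endpoint. Our last result answers all of them.

\begin{theorem}\label{H1}
\begin{enumerate}
\item[(i)] The natural maps $\h_1^c\to L_1(\M)$ and $\HH_1\to L_1(\M)$ are injective.
\item[(ii)] With equivalent norms, and with sums taken in $L_1(\M)$,
\begin{align*}
\big\{x\in L_1(\M):\sup\nolimits_\s\|x\|_{H_1^c(\s)}<\infty\big\}&=\HH_1^c=\h_1^d+\h_1^c,\\
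\big\{x\in L_1(\M):\sup\nolimits_\s\|x\|_{H_1(\s)}<\infty\big\}&=\HH_1=\HH_1^c+\HH_1^r=\h_1^d+\h_1^c+\h_1^r .
\end{align*}
\item[(iii)] For the Brownian filtration, the norms $\|x\|_{\BMO^c}$ and $\lim_{\s,\U}\|x\|_{BMO^c(\s)}$ are not equivalent on $\M$.
\end{enumerate}
\end{theorem}

Section \ref{prel} fixes the notation and states the results that we quote. Theorems \ref{stop}, \ref{weak} and \ref{H1} are proved in Sections \ref{sstop}, \ref{sBG} and \ref{sH1} respectively, each of which starts with the discrete material it needs. Two remaining questions are stated in the Appendix. The letter $C$ denotes a universal constant which may change from line to line, and $\simeq$ means equivalence up to such constants.

\section{Preliminaries}\label{prel}

\subsection{Martingales and partitions}

In Sections \ref{sstop} and \ref{sBG} we allow $\tau$ to be a normal faithful semifinite trace which is semifinite on each $\M_t$. Statements about Hardy spaces or about the brackets indexed by $\U$ always refer to a normalized trace.

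Partitions contain $0$ and $1$. We put $x_{0^-}=0$ for processes, $q_{0^-}=1$ for stopping times, and $\E_{0^-}=\E_0$ in $\langle x,x\rangle_\s$. We write $d_t$ for $d_t^\s$ when $\s$ is fixed. The ultrafilter $\U$ contains $\{\s:\s\supset\s_0\}$ for every $\s_0$. Limits in $\s$ are taken along $\U$, and weak limits are in $L_2$ unless otherwise stated.

Adapted sequences are viewed as operators affiliated with $\A_\s=\bigoplus_{t\in\s}\M_t$, equipped with the trace $\Tr=\sum_t\tau$. For such a sequence $\xi$, let
$$D_\s\xi=\xi_0+\sum_{0<t\in\s}(\xi_t-\E_{t^-}\xi_t).$$
The map $D_\s$ preserves adjoints, and
\begin{equation}\label{D}
D_\s(d^\s x)=x,\qquad\|D_\s\xi\|_2\le\|\xi\|_2,\qquad\|d^\s D_\s\xi\|_1\le2\|\xi\|_1 .
\end{equation}
The quantity $\|d^\s y\|_1$ increases with $\s$ and is weakly lower semicontinuous in $y$. Hence, if $y_\s\to y$ weakly in $L_1$ or in $L_2$, then
\begin{equation}\label{varlim}
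\var(y)\le\lim_\s\|d^\s y_\s\|_1 .
\end{equation}

We use the standard properties of $n_\la$ and of the singular numbers $\mu_s$ from \cite{FK}, in particular $n_{\la+\la'}(y+y')\le n_\la(y)+n_{\la'}(y')$. We also use the inequality $\|f(y)-f(y')\|_2\le\mathrm{Lip}(f)\|y-y'\|_2$ for self-adjoint $y,y'$.

\subsection{Hardy spaces and BMO spaces}\label{known}

The discrete norms are
\begin{gather*}
\|x\|_{H_1^c(\s)}=\|[x,x]_\s^{1/2}\|_1,\qquad\|x\|_{h_1^c(\s)}=\|\langle x,x\rangle_\s^{1/2}\|_1,\qquad\|x\|_{h_1^d(\s)}=\|d^\s x\|_1,\\
\|x\|_{BMO^c(\s)}^2=\max_{t\in\s}\|\E_t|x-x_{t^-}|^2\|_\infty,\qquad
\|x\|_{bmo^c(\s)}^2=\max\Big(\|x_0\|_\infty^2,\max_{t\in\s}\|\E_t|x-x_t|^2\|_\infty\Big).
\end{gather*}
The space $h_1^c(\s)$ is the completion of $\M$. Row spaces are defined by taking adjoints, and $H_1(\s)=H_1^c(\s)+H_1^r(\s)$. By \cite{PX,JM,Pe} we have, with universal constants,
\begin{equation}\label{discr}
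H_1^c(\s)=h_1^d(\s)+h_1^c(\s)\subset L_1(\M),\quad H_1^c(\s)^*=BMO^c(\s),\quad h_1^c(\s)^*=bmo^c(\s).
\end{equation}
The duality is given by $\tau(z^*x)$.

In \cite{JP}, the spaces $\HH_1^c$ and $\h_1^c$ are the completions of $L_2(\M)$ for the norms $\lim_\s\|x\|_{H_1^c(\s)}$ and $\lim_\s\|x\|_{h_1^c(\s)}$. Both norms are at most $\|x\|_2$. The space $\h_1^d\subset L_1(\M)$ is the closure, for the norm $\var$, of the elements of $L_2(\M)$ of finite variation. By \cite[Section 3.5]{JP}, $\HH_1$ is the completion of $L_2(\M)$ for the norm
$$\inf\{\|a\|_{\HH_1^c}+\|b\|_{\HH_1^r}:x=a+b,\ a,b\in L_2(\M)\}.$$
The brackets $[x,x]_\U$ and $\langle x,x\rangle_\U$ are weak limits in $L_1$. They exist for $x\in\M$ by \cite{JP}. They therefore exist for $x\in L_2(\M)$, because the discrete brackets are locally Lipschitz from $L_2$ to $L_1$, uniformly in $\s$.

We quote the following facts from \cite[Sections 2--4]{JP}.
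\begin{enumerate}
\item[(F1)] For $x\in L_2(\M)$ we have $\|[x,x]_\U^{1/2}\|_1\simeq\|x\|_{\HH_1^c}\simeq\sup_\s\|x\|_{H_1^c(\s)}$. The space $\HH_1^c$ embeds into $L_1(\M)$, and $\HH_1\to\HH_1^c+\HH_1^r$ is a quotient map.
\item[(F2)] For $x\in L_2(\M)$ and every $\s$ we have $\|x\|_{\h_1^c}\le2\|x\|_{h_1^c(\s)}$. Hence, by Mazur's lemma, the weak limit $y$ of an $L_2$-bounded family $(y_\s)$ satisfies $\|y\|_{\h_1^c}\le2\lim_\s\|y_\s\|_{h_1^c(\s)}$.
\item[(F3)] The duals of $\h_1^c$, $\HH_1^c$ and $\HH_1$ are subspaces of $L_2(\M)$, namely $\bmo^c$, $\BMO^c$ and $\BMO^c\cap\BMO^r$. Here $\|z\|_{\bmo^c}=\sup_\s\|z\|_{bmo^c(\s)}$. The unit ball of $\BMO^c$ is equivalent to the $L_2$-closure of $\{y:\lim_\s\|y\|_{BMO^c(\s)}\le1\}$. Moreover $\|y\|_{\BMO^c}\le C\|y\|_{BMO^c(\s)}$ for every $\s$.
\end{enumerate}

\section{Stopping times}\label{sstop}

This section is devoted to Theorem \ref{stop}. We first stop an increasing process up to an error which is itself a small increasing process, and we remove the error by iteration. A martingale is then handled by halving its bound repeatedly.

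\subsection{The discrete case}

Let $(y_t)_{t\in\s}$ be a positive submartingale in $L_1(\M)$. Cuculescu's projections \cite{Cu} are $c_t=c_{t^-}\one(c_{t^-}y_tc_{t^-}\le\la)$. They are adapted and decreasing, and they satisfy
\begin{equation}\label{cuc}
c_ty_tc_t\le\la,\qquad\tau(1-c_1)\le\tau(y_1)/\la .
\end{equation}
The next lemma is a form of the $L_2$-estimate in Gundy's decomposition \cite{PR}; compare also \cite{CCP}. It is important for us that it assumes no commutation relation.

\begin{lemma}\label{gundy}
Let $x\in L_2(\M)$ be positive. Let $q$ be a stopping time with $|q|<\infty$ and $q_tx_tq_t\le\la$ for all $t$. For $t\in\s$ put $p_t=q_{t^-}-q_t$ and
$$\zeta_t=q_{t^-}(d_tx)q_{t^-}-p_tx_tp_t .$$
Then
$$\sum_t\|p_tx_tp_t\|_1=\tau((1-q_1)x)\quad\text{and}\quad\sum_t\|\zeta_t\|_2^2\le\|q_1xq_1\|_2^2+4\la\,\tau((1-q_1)x).$$
\end{lemma}

\begin{proof}
The identity holds because $\tau(p_tx_t)=\tau(p_tx)$. Put $y_t=q_tx_tq_t$ and
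$$u_t=q_{t^-}x_tq_{t^-}-p_tx_tp_t=y_t+q_tx_tp_t+p_tx_tq_t,$$
so that $\zeta_t=u_t-y_{t^-}$. The three terms on the right are orthogonal, and
$$\|q_tx_tp_t\|_2^2\le\|q_tx_t^{1/2}\|_\infty^2\|x_t^{1/2}p_t\|_2^2\le\la\tau(p_tx).$$
Moreover,
$$\tau(u_ty_{t^-})=\|y_{t^-}\|_2^2-\tau(p_tx_tp_ty_{t^-})\ge\|y_{t^-}\|_2^2-\la\tau(p_tx).$$
Hence $\|\zeta_t\|_2^2\le\|y_t\|_2^2-\|y_{t^-}\|_2^2+4\la\tau(p_tx)$. Summing over $t$ gives the result.
\end{proof}

\subsection{Increasing processes}

An \emph{increasing process} is a family $B_t\in L_1(\M_t)\cap L_2(\M_t)$, $0\le t\le1$, with $0\le B_s\le B_t$ for $s\le t$. No regularity in $t$ is required. We begin with an operator version of Skorokhod's reflection.

\begin{lemma}\label{reflect}
Let $\alpha\in L_2(\M)$ be self-adjoint and let $\la>0$. There is an increasing process $R$ such that $\E_t\alpha\le\la+R_t$ for all $t$, and $\tau(R_1)\le\|\alpha\|_2^2/(2\la)$.
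\end{lemma}

\begin{proof}
Fix $\s$ and define recursively, for $t\in\s$,
$$h_t=v_{t^-}+d_t\alpha,\qquad v_t=\min(h_t,\la),\qquad\rho_t=(h_t-\la)_+ .$$
Functional calculus and orthogonality give
$$\|v_t\|_2^2+2\la\tau(\rho_t)\le\|h_t\|_2^2=\|v_{t^-}\|_2^2+\|d_t\alpha\|_2^2 .$$
The sequence $R_t^\s=\sum_{s\le t}\rho_s=\alpha_t-v_t$ is positive, adapted and increasing. It satisfies $\alpha_t\le\la+R_t^\s$. Summing the inequality above gives $2\la\tau(R_1^\s)\le\|\alpha\|_2^2$ and $\|R_t^\s\|_2\le2\|\alpha\|_2$. For each $t$, let $R_t$ be the weak limit of $R_t^\s$. All these properties pass to the limit.
\end{proof}

We next separate the large jumps of an increasing process.

\begin{lemma}\label{jumps}
Let $B$ be an increasing process and let $\la>0$. Then $B=B'+B''$, where $B'$ and $B''$ are increasing processes with
$$\tau(\supp B_1')\le\frac{\tau(B_1)}{\la}\qquad\text{and}\qquad\lim_\s\sum_{t\in\s}\|(d_t^\s B''-\la)_+\|_2^2=0 .$$
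\end{lemma}

\begin{proof}
We use a Naimark dilation. Let $\mathcal C$ be the algebra of step functions spanned by the $\one_{[0,t]}$, and define a linear map on $\mathcal C$ by $B(\one_{[0,t]})=B_t$. Consider the form
$$\langle f\otimes a,g\otimes b\rangle=\tau(a^*B(\bar fg)b)$$
on $\mathcal C\otimes\M$. It is positive, as one sees by decomposing along disjoint intervals. The associated Hilbert space is a normal right $\M$-module, hence a submodule of $H\otimes L_2(\M)$ for some Hilbert space $H$. We identify $H\otimes L_2(\M)$ with a column of $L_2(\N,\Tr)$, where $\N=B(H)\overline\otimes\M$.

Multiplication by $\one_{[0,t]}$, extended by zero, commutes with the right action. It is therefore given by a projection $e_t\in\N$, and these projections increase with $t$. The class $V$ of $1\otimes1$ satisfies $B_t=V^*e_tV$ and $e_1V=V$.

Put $G=VV^*\in L_1(\N)\cap L_2(\N)$ and $G_\s=\sum_{t\in\s}(d_te)G(d_te)$. The maps $G\mapsto G_\s$ form a decreasing net of orthogonal projections on $L_2(\N)$. Thus $G_\s$ converges in norm to a positive $\Delta\in L_2(\N)$. This operator commutes with every $e_t$, and $\Tr\Delta\le\tau(B_1)$. Set
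$$P=\one(\Delta>\la),\qquad B_t'=V^*Pe_tV,\qquad B_t''=V^*(1-P)e_tV .$$
Both families are positive and increasing. To see that they are adapted, let $f$ be a bounded Lipschitz function with $f(0)=0$. For $t\in\s$ we have
$$V^*f(G_\s)e_tV=\sum_{s\le t}(d_sB)f(d_sB)\in L_1(\M_t).$$
The operators $f(G_\s)$ are uniformly bounded and converge to $f(\Delta)$ in $L_2$. Hence $V^*f(\Delta)e_tV\in L_1(\M_t)$. Letting $f$ increase to $\one_{(\la,\infty)}$ gives $B'_t\in L_1(\M_t)$.

Since $B_1'=|PV|^2$, its support has trace at most $\Tr P\le\tau(B_1)/\la$. Finally, $d_tB''$ has the same distribution as $(1-P)(d_te)G(d_te)(1-P)$, and these operators have orthogonal supports. As $(1-P)\Delta(1-P)\le\la$, we obtain
$$\sum_t\|(d_tB''-\la)_+\|_2^2=\big\|\big((1-P)G_\s(1-P)-\la\big)_+\big\|_2^2\le\|G_\s-\Delta\|_2^2\longrightarrow0 .\qedhere$$
\end{proof}

\begin{prop}\label{stopinc}
Let $B$ be an increasing process and let $\la>0$. There is a stopping time $q$ with $q_tB_tq_t\le\la$ for all $t$, and $|q|\le24\,\tau(B_1)/\la$.
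\end{prop}

\begin{proof}
We first show that for every $\eps>0$ there are a stopping time $g$ and an increasing process $R$ with
\begin{equation}\label{approx}
g_sB_sg_s\le3\la+g_sR_sg_s\quad(0\le s\le1),\qquad|g|\le2\tau(B_1)/\la,\qquad\tau(R_1)\le\eps .
\end{equation}
Decompose $B$ as in Lemma \ref{jumps}. Choose $\s$ such that the operators $\alpha^t=(d_t^\s B''-\la)_+$ satisfy $\sum_t\|\alpha^t\|_2^2\le2\la\eps$. Apply Lemma \ref{reflect} to each $\alpha^t$, and let $R$ be the sum of the resulting processes. Then $\tau(R_1)\le\eps$.

Let $(c_t)_{t\in\s}$ be the projections \eqref{cuc} for $(B_t)_{t\in\s}$. For $s\in[0,1]$ let $\underline s$ be the last point of $\s\cap[0,s]$, and put
$$g_s=c_{\underline s}\wedge(1-\supp B_s').$$
This is a stopping time, and $|g|\le2\tau(B_1)/\la$. If $s<1$ and $t$ is the successor of $\underline s$, then
$$B_s''-B''_{\underline s}\le\E_s(d_tB'')\le\la+\E_s\alpha^t\le2\la+R_s .$$
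Hence $B_s\le B_{\underline s}+B_s'+2\la+R_s$, and this also holds for $s=1$. Compression by $g_s$ gives \eqref{approx}.

We may assume $B_1\ne0$. Put $B^0=B$ and $\la_n=2^{-n}\la/6$. Applying \eqref{approx} repeatedly, we find stopping times $g^n$ and increasing processes $B^n$ with
$$g^n_sB^n_sg^n_s\le3\la_n+g^n_sB^{n+1}_sg^n_s,\qquad|g^n|\le2\tau(B^n_1)/\la_n,\qquad\tau(B^n_1)\le4^{-n}\tau(B_1).$$
Let $q_s=\bigwedge_{n\ge0}g_s^n$. Then $|q|\le\sum_n|g^n|\le24\,\tau(B_1)/\la$. For every $n$ we have $q_sB_sq_s\le\la+q_sB_s^nq_s$, and the last term tends to $0$ in $L_1$.
\end{proof}

\subsection{Martingales}

\begin{lemma}\label{halve}
Let $x\in L_1(\M)\cap\M$ be positive. Let $q$ be a stopping time with $|q|<\infty$ and $q_tx_tq_t\le\la$ for all $t$. Then there is a stopping time $q'$ with $q'_tx_tq'_t\le\la/2$ for all $t$, and $|q'|\le|q|+C\|x\|_1/\la$.
\end{lemma}

\begin{proof}
Take $\zeta$ as in Lemma \ref{gundy} and put $\alpha_\s=D_\s\zeta$. Since $\|q_1xq_1\|_2^2\le\la\tau(q_1x)$, we have $\|\alpha_\s\|_2^2\le4\la\|x\|_1$. Observe that $\E_{s^-}\zeta_s\le0$ for $s>0$, and that $q_tp_s=0$ for $s\le t$. Hence, for $t\in\s$,
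$$q_tx_tq_t=q_t\Big(\sum_{s\le t}\zeta_s\Big)q_t\le q_t(\E_t\alpha_\s)q_t .$$
The weak limit $\alpha$ of $\alpha_\s$ thus satisfies $\|\alpha\|_2^2\le4\la\|x\|_1$ and $q_tx_tq_t\le q_t(\E_t\alpha)q_t$ for all $t\in[0,1]$.

By Lemma \ref{reflect}, $\E_t\alpha\le\la/4+R_t$ with $\tau(R_1)\le8\|x\|_1$. By Proposition \ref{stopinc}, there is a stopping time $g$ with $g_tR_tg_t\le\la/4$ and $|g|\le C\|x\|_1/\la$. We take $q'_t=q_t\wedge g_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stop}]
Suppose first that $x\le2^N\la$ for some $N$. Start with $q=1$ and apply Lemma \ref{halve} at the levels $2^N\la,\dots,2\la$. The resulting stopping time satisfies $q_tx_tq_t\le\la$ and
$$|q|\le\sum_{n=1}^NC2^{-n}\|x\|_1/\la\le C\|x\|_1/\la .$$
In general, spectral calculus gives $x=\sum_{n\ge0}x^n$ with $x^n$ bounded, positive and $\|x^n\|_1\le4^{-n}\|x\|_1$. Stop $x^n$ at the level $2^{-n-1}\la$, and take the infimum of these stopping times.
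\end{proof}

\section{Burkholder--Gundy and Burkholder--Rosenthal inequalities}\label{sBG}

We now prove Theorem \ref{weak}. As in \cite{R1}, we use a triangular truncation along projections attached to the dyadic levels. Thanks to Theorem \ref{stop}, these projections do not depend on the partition. Once they are fixed, we aim at convex estimates only, since such estimates survive weak limits.

\subsection{The discrete case}

Let $(\A,\Tr)$ be a semifinite von Neumann algebra, and let $\mathcal Q$ be a finite chain of projections in $\A$ containing $0$ and $1$. Its triangular truncation is
$$Tv=\tfrac12\sum(Q+Q')\,v\,(Q-Q'),$$
where the sum runs over the consecutive pairs $Q'<Q$ in $\mathcal Q$. It is a contraction on $L_2(\A)$. For self-adjoint $v$ and $Q\in\mathcal Q$ we have
\begin{equation}\label{T}
Tv+(Tv)^*=v,\qquad(Tv)Q=T(QvQ).
\end{equation}
The map $T$ is not uniformly bounded on $L_1$. For a positive operator we get around this by adapting the chain to the operator, in the spirit of Christ and Kiselev \cite{CK}.

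\begin{lemma}\label{CK}
Let $\xi\in L_1(\A)\cap L_2(\A)$ be positive. Then $\xi=\eta+\eta^*$, where $\|\eta\|_2\le\|\xi\|_2$ and
$$\|\eta Q\|_1\le4\Tr(Q\xi)\quad\text{for all }Q\in\mathcal Q .$$
Moreover, $\eta$ is a finite sum $\sum_{n\ge0}\eta_n$ with $\|\eta_n\|_1\le2^{-n}\|\xi\|_1$ and $\|\eta_n\|_\infty\le\|\xi\|_\infty$.
\end{lemma}

\begin{proof}
Let $F_n$ be the largest $Q\in\mathcal Q$ with $\Tr(Q\xi)\le2^{-n}\|\xi\|_1$. Then $F_0=1$. For large $n$ the sequence $F_n$ is constant and $F_n\xi=0$. Put
$$\eta_n=\tfrac12(F_n+F_{n+1})\,\xi\,(F_n-F_{n+1}).$$
Then $\eta=\sum_n\eta_n$ is the triangular truncation of $\xi$ along the $F_n$. This gives $\xi=\eta+\eta^*$ and the $L_2$-bound. The bounds on $\eta_n$ hold because $\eta_n$ is $F_n\xi F_n$ multiplied by two contractions.

If $\Tr(Q\xi)\le2^{-n-1}\|\xi\|_1$, then $Q\le F_{n+1}$ and so $\eta_nQ=0$. The sum of $2^{-n}\|\xi\|_1$ over the remaining $n$ is at most $4\Tr(Q\xi)$.
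\end{proof}

\subsection{Decomposition of a positive martingale}

\begin{prop}\label{dec}
Let $x\in L_2(\M)$ be positive. Put $m_k=\tau((x-2^{k-1})_+)$ and $\varkappa_k=\kappa_{2^k}(x)$ for $k\in\mathbb Z$. There are projections $e_k$ with $\tau(1-e_k)\le C\varkappa_k$ for which the following holds.
\begin{enumerate}
\item[(i)] We have $x=a+a^*$ with $\|a\|_2\le C\|x\|_2$. For every $k$ there are $\alpha,\beta\in L_2(\M)$ with
$$a_te_k=(\alpha_t+\beta_t)e_k\quad(0\le t\le1),\qquad\|\alpha\|_2^2\le C4^k\varkappa_k,\qquad\var(\beta)\le C2^k\varkappa_k .$$
\item[(ii)] We have $x=\sum_lj^l+y+y^*$ in $L_2(\M)$, with $\var(j^l)+2^{-l}\|j^l\|_2^2\le Cm_l$ for every $l$, and
$$\lim_\s\tau(e_k\langle y,y\rangle_\s)\le C4^k\varkappa_k\quad\text{for every }k .$$
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the stopping times.} Scalar inequalities give
\begin{equation}\label{scalar}
m_k\le2^k\varkappa_k,\qquad\sum_{l<k}2^lm_l\le C4^k\varkappa_k,\qquad\sum_{l\in\mathbb Z}2^lm_l\le4\|x\|_2^2 .
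\end{equation}
For each $l$, apply Theorem \ref{stop} to $(x-2^{l-1})_+$ at the level $2^{l-1}$. Let $q^k$ be the infimum of the resulting stopping times over $l\ge k$. Then $q^k$ increases with $k$, and
$$q_t^kx_tq_t^k\le2^k,\qquad\sum_{l\ge k}|q^l|\le C2^{-k}m_k .$$
Put $e_k=q_1^k$. Then $\tau(1-e_k)\le C\varkappa_k$, and
\begin{equation}\label{mass}
\tau((1-e_k)x)\le2^{k-1}|q^k|+m_k\le Cm_k,\qquad\|e_kxe_k\|_2^2\le C4^k\varkappa_k .
\end{equation}
For the last bound, note that $v=e_kxe_k$ satisfies $0\le v\le2^k$, so that
$$\|v\|_2^2=\tau(vx)\le\|v\|_2\|\min(x,2^k)\|_2+2^km_k ,$$
and that $\|\min(x,2^k)\|_2^2\le4^k\varkappa_k$.

\smallskip
\emph{Step 2: the large jumps.} Fix $\s$, and let $K$ be its number of points. We work in $\A_\s$ with
$$X=(x_t)_t,\qquad X_-=(x_{t^-})_t,\qquad Q^k=(q^k_{t^-})_t\quad(|k|\le K).$$
Put $Z^{K+1}=X$, and define for $k=K,K-1,\dots,-K$
$$Z^k=\min(Q^kZ^{k+1}Q^k,2^k),\qquad\xi^k=(Q^kZ^{k+1}Q^k-2^k)_+ .$$
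These operators are positive. By downward induction,
\begin{equation}\label{ZW}
Q^kXQ^k=Z^k+W^k,\qquad\text{where}\quad W^k=\sum_{l=k}^KQ^k\xi^lQ^k .
\end{equation}
For $l<K$ we have $\|\xi^l\|_\infty\le2^l$. Since $Q^KX_-Q^K\le2^K$, we also have $\|\xi^K\|_2\le\|X-X_-\|_2=\|x\|_2$.

Let $p_t^k=q^k_{t^-}-q^k_t$. By \eqref{ZW}, $q_t^kZ_t^{k+1}q_t^k\le q_t^kx_tq_t^k\le2^k$. So the support of $\xi^k_t$, which lies under $q^k_{t^-}$, has zero meet with $q^k_t$. Its trace is therefore at most $\tau(p_t^k)$. It follows that
$$\Tr(\supp W^k)\le\sum_{l\ge k}|q^l|\le C2^{-k}m_k .$$
Since $0\le W^k\le Q^kXQ^k$, we have
$$\tau(W_t^k)=\tau(p_t^kW_t^kp_t^k)+\tau(q_t^kW_t^kq_t^k)\le\tau(p_t^kx)+2^k\tau(\supp W_t^k).$$
Summing over $t$ and using \eqref{mass}, we get
\begin{equation}\label{W}
\|\xi^k\|_1\le\|W^k\|_1\le Cm_k .
\end{equation}

Consider now $Y^k=Q^k(dx)Q^k-W^k=Z^k-Q^kX_-Q^k$. It satisfies $\|Y^k\|_\infty\le2^k$. By Lemma \ref{gundy}, \eqref{mass} and \eqref{W}, we can write $Y^k=\zeta+\rho$ with $\|\zeta\|_2^2\le C4^k\varkappa_k$ and $\|\rho\|_1\le Cm_k$. Hence $\|Y^k\|_2^2\le\|Y^k\|_2\|\zeta\|_2+C2^km_k$, and so
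\begin{equation}\label{Y}
\|Y^k\|_2^2\le C4^k\varkappa_k .
\end{equation}

\smallskip
\emph{Step 3: the truncations.} Let $\mathcal Q$ consist of $0$, $1$ and the $Q^k$, and let $T$ be its triangular truncation. Write $\xi^l=\eta^l+(\eta^l)^*$ as in Lemma \ref{CK}. For $\Lambda\subset\{-K,\dots,K-1\}$ and $n\ge0$ we have
$$\Big\|\sum_{l\in\Lambda}\eta_n^l\Big\|_2^2\le2\sum_{i,l\in\Lambda,\ i\le l}\|\eta_n^i\|_\infty\|\eta_n^l\|_1\le C2^{-n}\sum_{l\in\Lambda}2^lm_l .$$
Taking square roots and summing over $n$ gives
\begin{equation}\label{eta}
\Big\|\sum_{l\in\Lambda}\eta^l\Big\|_2^2+\Big\|\sum_{l\in\Lambda}\xi^l\Big\|_2^2\le C\sum_{l\in\Lambda}2^lm_l .
\end{equation}
Put
$$\theta=dx-\sum_{|l|\le K}\xi^l,\qquad u=T\theta+\sum_{|l|\le K}\eta^l .$$
Then $dx=u+u^*$. By \eqref{scalar}, \eqref{eta} and the bound on $\xi^K$, we have $\|\theta\|_2+\|u\|_2\le C\|x\|_2$.

Let $|k|\le K$. Since $\xi^l=Q^k\xi^lQ^k$ for $l<k$, we have $Q^k\theta Q^k=Y^k-\sum_{l<k}\xi^l$. Thus \eqref{T}, \eqref{scalar}, \eqref{Y} and \eqref{eta} give
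\begin{equation}\label{good}
\|(T\theta)Q^k\|_2^2+\Big\|\sum_{l<k}\eta^lQ^k\Big\|_2^2\le C4^k\varkappa_k .
\end{equation}
For the remaining terms, Lemma \ref{CK} and \eqref{W} give
\begin{equation}\label{bad}
\sum_{l\ge k}\|\eta^lQ^k\|_1\le4\sum_{l\ge k}\Tr(Q^k\xi^l)=4\|W^k\|_1\le C2^k\varkappa_k .
\end{equation}

\smallskip
\emph{Step 4: proof of} (i). Set
$$a_\s=D_\s u,\qquad\alpha_\s=D_\s\Big((T\theta)Q^k+\sum_{l<k}\eta^lQ^k\Big),\qquad\beta_\s=D_\s\Big(\sum_{l\ge k}\eta^lQ^k\Big).$$
Then $x=a_\s+a_\s^*$, and $a_\s$ does not depend on $k$. Since $q^k_{t^-}\in\M_{t^-}$, we have $(d_ta_\s)q^k_{t^-}=d_t(\alpha_\s+\beta_\s)$. As $e_k\le q^k_{t^-}$, it follows that
$$(\E_ta_\s)e_k=\big(\E_t(\alpha_\s+\beta_\s)\big)e_k\quad\text{for }t\in\s .$$
The three families are bounded in $L_2$, and $K\to\infty$ along $\U$. Their weak limits $a,\alpha,\beta$ satisfy (i), by \eqref{D}, \eqref{varlim}, \eqref{good} and \eqref{bad}.

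\smallskip
\emph{Step 5: proof of} (ii). Set $j_\s^l=D_\s\xi^l$ and $y_\s=D_\s T\theta$, so that
$$x=\sum_{|l|\le K}j^l_\s+y_\s+y_\s^* .$$
Let $j^l$ and $y$ be the weak limits. The bounds on $j^l$ follow from \eqref{W} and \eqref{eta}. The top term $j_\s^K$ is bounded in $L_2$ and has $L_1$-norm at most $Cm_K$, so it tends weakly to $0$. By \eqref{eta},
$$\Big\|x-y-y^*-\sum_{|l|\le L}j^l\Big\|_2^2\le C\sum_{|l|>L}2^lm_l\longrightarrow0\quad\text{as }L\to\infty .$$
Finally, fix $k$. The maps $\Pi_\s v=\sum_{t\in\s}(d_tv)q^k_{t^-}$ are orthogonal projections on $L_2(\M)$. They decrease as $\s$ is refined, so they converge strongly to a projection $\Pi\le\Pi_\s$. Using \eqref{good}, we conclude that
$$\lim_\s\tau(e_k\langle y,y\rangle_\s)\le\lim_\s\|\Pi_\s y\|_2^2=\|\Pi y\|_2^2\le\lim_\s\|\Pi y_\s\|_2^2\le\lim_\s\|\Pi_\s y_\s\|_2^2\le C4^k\varkappa_k .\qedhere$$
\end{proof}

\subsection{Weak type inequalities}

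\begin{proof}[Proof of Theorem \ref{weak}]
Write $x=\sum_{r=0}^3i^rx^{(r)}$, using the positive and negative parts of $\operatorname{Re}x$ and $\operatorname{Im}x$. Then $n_\la(x^{(r)})\le2n_\la(x)$ for all $\la$. Apply Proposition \ref{dec} to each $x^{(r)}$, and put
$$a=\sum_ri^ra^{(r)},\qquad b=\sum_ri^r(a^{(r)})^*,\qquad y=\sum_ri^ry^{(r)},\qquad z=\sum_ri^r(y^{(r)})^* .$$
Define $j^l$ in the same way. The bounds on $j^l$, $\|a\|_2$ and $\|b\|_2$ are immediate.

Given $\la$, choose $k$ with $2^k\le\la<2^{k+1}$, and let $e$ be the infimum of the four projections $e_k$. Adding the four decompositions, we get $a_te=(\alpha_t+\beta_t)e$ for all $t$, where
$$\tau(1-e)+\la^{-2}\|\alpha\|_2^2+\la^{-1}\var(\beta)\le C\kappa_\la(x).$$
Let $[\cdot,\cdot]$ stand for $[\cdot,\cdot]_\s$ or $[\cdot,\cdot]_\U$. Then
$$e[a,a]e\le2e[\alpha,\alpha]e+2e[\beta,\beta]e\qquad\text{and}\qquad\tau([\alpha,\alpha])=\|\alpha\|_2^2 .$$
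Moreover $\|[\beta,\beta]^{1/2}\|_1\le C\var(\beta)$. For $\s$ this is the triangle inequality for columns, and for $\U$ it then follows from (F1). Hence
\begin{align*}
n_\la([a,a]^{1/2})&\le\tau(1-e)+n_{\la^2}(e[a,a]e)\\
&\le\tau(1-e)+n_{\la^2/4}([\alpha,\alpha])+n_{\la/2}([\beta,\beta]^{1/2})\le C\kappa_\la(x).
\end{align*}
In the same way,
$$n_\la(\langle y,y\rangle_\U^{1/2})\le\tau(1-e)+\la^{-2}\tau(e\langle y,y\rangle_\U)\le C\kappa_\la(x).$$
The elements $b^*$ and $z^*$ have the same form as $a$ and $y$, with conjugate coefficients. They therefore satisfy the same estimates.
\end{proof}

\begin{remark}
For $1<p<2$ we have
$$\int_0^\infty\la^{p-1}\kappa_\la(x)\,d\la=\Big(\frac1{p-1}+\frac1{2-p}\Big)\|x\|_p^p .$$
So all the square functions in Theorem \ref{weak} have $L_p$-norm at most $C_p\|x\|_p$. For $j=\sum_lj^l$, Chebyshev's inequality gives
$$\sum_{t\in\s}n_{2^k}(d_tj)\le C4^{-k}\Big(\sum_{l<k}\|j^l\|_2\Big)^2+C2^{-k}\sum_{l\ge k}\var(j^l).$$
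Multiplying by $2^{kp}$ and summing with Hardy's inequality, we get $\sup_\s\|d^\s j\|_p\le C_p\|x\|_p$. These are decompositions within $L_2$, of the kind from which \cite{JP} derives \eqref{JPmain} for $1<p<2$ and, by duality, for $p>2$.
\end{remark}

For an adapted family $a=(a_t)$ of measurable operators, set
$$\|a\|_{\HH^c_{1,\infty}}=\sup_\s\|[a,a]_\s^{1/2}\|_{1,\infty}.$$
This quasi-norm dominates $\sup_t\|a_t\|_{1,\infty}$ up to a constant, so the space on which it is finite is complete. Let $\HH^c_{1,\infty}$ be the closure in this space of the $L_2$-martingales that it contains. Define $\HH^r_{1,\infty}$ by taking adjoints.

\begin{cor}\label{L1}
Every $x\in L_1(\M)$ has a decomposition $x_t=a_t+b_t$, $0\le t\le1$, with $a\in\HH^c_{1,\infty}$, $b\in\HH^r_{1,\infty}$ and
$$\|a\|_{\HH^c_{1,\infty}}+\|b\|_{\HH^r_{1,\infty}}\le C\|x\|_1 .$$
\end{cor}

\begin{proof}
Write $x=\sum_{n\ge0}x^n$ with $x^n\in L_2(\M)$ and $\|x^n\|_1\le4^{-n}\|x\|_1$. Decompose $x^n=a^n+b^n$ by Theorem \ref{weak}(i). The quasi-triangle constant of $L_{1,\infty}$ is $2$, so $\|\sum_na^n\|\le\sum_n2^{n+1}\|a^n\|$ in $\HH^c_{1,\infty}$, and likewise for the $b^n$. Both series therefore converge, with the required bound.
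\end{proof}

\section{The spaces $\HH_1$ and $\h_1$}\label{sH1}

In this section $\tau(1)=1$, and we prove Theorem \ref{H1}. Assertions (i) and (iii) come from a truncation of the jumps on the dual side. For (ii) we pass to the limit in the discrete Davis decomposition. The missing weak compactness in $L_1$ is replaced by an estimate in $L_{2/3}$.

\subsection{The discrete case}

Let $z\in L_1(\M)$ and $R>0$. Using the polar decompositions $d_tz=w_t|d_tz|$, we put
$$z_\s^R=D_\s\big((w_t\min(|d_tz|,R))_{t\in\s}\big)\in\M .$$
A similar truncation appears in the proof of the mixed Davis decomposition in \cite[Section 5.3]{JP}. By \eqref{D},
\begin{equation}\label{err}
\|z-z_\s^R\|_2\le\|(|d^\s z|-R)_+\|_2,\qquad\|d^\s(z-z_\s^R)\|_1\le2\|(|d^\s z|-R)_+\|_1 .
\end{equation}
We also have $\|d_tz_\s^R\|_\infty\le2R$ and, for $z\in L_2(\M)$, $\E_{t^-}|d_tz_\s^R|^2\le\E_{t^-}|d_tz|^2$. Consequently
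\begin{equation}\label{trunc}
\|z_\s^R\|_{bmo^c(\s)}\le\|z\|_{\bmo^c},\qquad\|z_\s^R\|_{BMO^c(\s)}\le\|z\|_{\bmo^c}+2R .
\end{equation}
Since $(z_\s^R)^*=(z^*)_\s^R$, the row versions of \eqref{trunc} hold as well.

The next lemma uses the partial conditioned square functions as weights, an idea taken from \cite{BCPY}.

\begin{lemma}\label{split}
Let $b\in\M$ satisfy $b_0=0$ and $\|b\|_{h_1^c(\s)}\le1$. Then $b$ is a finite sum $\sum_{k\ge0}b^k$ with
$$\|b^k\|_2\le2^{k+1},\qquad\sum_k\|b^k\|_{h_1^c(\s)}\le C,\qquad\Big\|\E_t\sum_{k\ge K}b^k\Big\|_{2/3}\le C2^{-K/2}$$
for all $k,K\ge0$ and $t\in\s$.
\end{lemma}

\begin{proof}
For $t\in\s$ put $s_t=(1+\sum_{0<r\le t}\E_{r^-}|d_rb|^2)^{1/2}$. This sequence is predictable, and $\tau(s_1)\le2$. Hence the numbers $\gamma_k=\tau(\min(4^{-k}s_1^2,1))$ satisfy $\gamma_k\le1$ and $\sum_k2^k\gamma_k\le C$. Define
$$f_t^k=\one(2^k\le s_t<2^{k+1}),\qquad b^k=\sum_t(d_tb)f_t^k .$$
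Let $c=4^{k+1}$ and $g_t=\one(s_t^2<c)\ge f_t^k$. For every positive $v$ we have $\tau(\min(v,c))\le\tau(g_tv)+c\,\tau(1-g_t)$, with equality for $v=s_t^2$. Therefore
\begin{equation}\label{bk}
\|b^k\|_2^2\le\sum_{t>0}\tau\big(g_t(s_t^2-s_{t^-}^2)\big)\le\sum_{t>0}\tau\big(\min(s_t^2,c)-\min(s_{t^-}^2,c)\big)\le4^{k+1}\gamma_k .
\end{equation}
This gives the first estimate.

Let $w=(2s_1^2(4^k+s_1^2)^{-1})^{1/2}$, so that $\|w\|_2^2\le2\gamma_k$. By operator monotonicity,
$$f_t^k\le2s_t^2(4^k+s_t^2)^{-1}\le w^2 .$$
Thus $\|f_t^kw^{-1}\|_\infty\le1$, and so $\|\langle b^k,b^k\rangle_\s^{1/2}w^{-1}\|_2\le\|b^k\|_2$. H\"older's inequality now gives $\|b^k\|_{h_1^c(\s)}\le\|b^k\|_2\|w\|_2\le C2^k\gamma_k$. This is the second estimate.

Finally, let $r=\sum_{k\ge K}b^k$. For $t>0$, orthogonality and the inequality $s_t^{-2}\le s_{t^-}^{-2}$ give
$$\|r_ts_t^{-1}\|_2^2\le\|r_{t^-}s_{t^-}^{-1}\|_2^2+\|(d_tr)s_t^{-1}\|_2^2 .$$
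Summing and using \eqref{bk}, we get
$$\|r_ts_t^{-1}\|_2^2\le\sum_{k\ge K}4^{-k}\|b^k\|_2^2\le4\sum_{k\ge K}\gamma_k\le C2^{-K}.$$
It remains to use $\|r_t\|_{2/3}\le\|r_ts_t^{-1}\|_2\|s_t\|_1$.
\end{proof}

\subsection{The space $\BMO^c$}

We measure the largest jump of $z\in L_2(\M)$ by
$$J(z)=\inf\big\{R>0:\lim_\s\|(|d^\s z|-R)_+\|_2=0\big\}.$$
The following is an explicit variant of the identity $\BMO^c=\mathrm J_\infty^d\cap\bmo^c$ from \cite[Section 5.4]{JP}.

\begin{lemma}\label{bmo}
For $z\in L_2(\M)$ we have $\|z\|_{\BMO^c}\simeq\|z\|_{\bmo^c}+J(z)$.
\end{lemma}

\begin{proof}
By \eqref{discr}, $\|\cdot\|_{\HH_1^c}\le C\|\cdot\|_{\h_1^c}$. By duality, $\|z\|_{\bmo^c}\le C\|z\|_{\BMO^c}$.

Suppose that $\|z\|_{\BMO^c}\le1$. By (F3), $z$ is an $L_2$-limit of elements $y$ with $\lim_\s\|d^\s y\|_\infty<R_0$, where $R_0$ is universal. Now $\|(|d^\s z|-R_0)_+\|_2$ is the $L_2$-distance from $d^\s z$ to the ball of radius $R_0$ in $\A_\s$. Its limit is therefore at most $\|z-y\|_2$ for each such $y$. Hence $J(z)\le R_0$.

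Conversely, let $R>J(z)$. Then $z_\s^R\to z$ in $L_2$ by \eqref{err}. By \eqref{trunc} and (F3), we get $\|z\|_{\BMO^c}\le C(\|z\|_{\bmo^c}+R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{H1}(iii)]
Let $W$ be a real Brownian motion with its augmented filtration. Let $S$ be its exit time from $(-N,N)$, and let $x=W_{S\wedge1}$. Then $x$ is bounded and $\|x\|_{\bmo^c}\le1$. For every $R>0$,
$$\|(|d^\s x|-R)_+\|_2^2\le R^{-2}\sum_t\|d_tx\|_4^4\le CR^{-2}\sum_{t>0}(t-t^-)^2\longrightarrow0 .$$
Thus $J(x)=0$, and $\|x\|_{\BMO^c}\le C$ by Lemma \ref{bmo}. On the other hand, let $t_1$ be the first positive point of a partition $\s$. Since $\mathbb P(S\le t_1)>0$, we have $\|x\|_{BMO^c(\s)}\ge\|d_{t_1}x\|_\infty=N$. As $N$ is arbitrary, the two norms are not equivalent.
\end{proof}

\subsection{Injectivity results}

\begin{proof}[Proof of Theorem \ref{H1}(i)]
Let $\xi\in\HH_1$ have image $0$ in $L_1(\M)$. Then $\xi$ is annihilated by $\M$. Let $z\in\BMO^c\cap\BMO^r$. By Lemma \ref{bmo}, $z\in\bmo^c\cap\bmo^r$ and we can choose a finite $R>J(z)$. The elements $z_\s^R\in\M$ are bounded in $\BMO^c\cap\BMO^r$, by \eqref{trunc} and (F3). They converge to $z$ in $L_2$, by \eqref{err}. Since $L_2(\M)$ is dense in $\HH_1$, they converge to $z$ in the weak$^*$ topology. Hence $z$ annihilates $\xi$. As $z$ is an arbitrary element of the dual, $\xi=0$.

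Now let $\xi\in\h_1^c$ have image $0$ in $L_1(\M)$, and write $\xi=\lim_nx^n$ with $x^n\in L_2(\M)$. The sequence $(x^n)$ is Cauchy in $\HH_1^c$ and tends to $0$ in $L_1$. By (F1), it tends to $0$ in $\HH_1^c$.

Let $\|z\|_{\bmo^c}\le1$, and let $z^R$ be the weak limit of $z^R_\s$. By \eqref{trunc} and the discrete dualities \eqref{discr}, for all $v\in L_2(\M)$,
$$|\tau((z^R)^*v)|\le C\|v\|_{\h_1^c}\qquad\text{and}\qquad|\tau((z^R)^*v)|\le C(1+R)\|v\|_{\HH_1^c}.$$
The second bound shows that $z^R$ annihilates $\xi$. We have $\|z^R\|_2\le\|z\|_2$, and \eqref{err} gives $\|z-z^R\|_1\le2\|z\|_2^2/R$. So $z^R\to z$ weakly in $L_2$ as $R\to\infty$. By the first bound, this convergence also holds in the weak$^*$ topology of $(\h_1^c)^*$. Hence $z$ annihilates $\xi$, and $\xi=0$.
\end{proof}

\subsection{Davis decomposition}

We first identify the diagonal space.

\begin{lemma}\label{diag}
We have $\h_1^d=\{y\in L_1(\M):\var(y)<\infty\}$.
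\end{lemma}

\begin{proof}
Let $\var(y)=1$ and $\eps>0$. Put $V_\s=\sum_{t\in\s}|d_t^\s y|$, and choose $\s_0$ with $\tau(V_{\s_0})>1-\eps$. Let $\s\supset\s_0$. Take polar decompositions $d_t^{\s_0}y=u_t|d_t^{\s_0}y|$ and $d_s^\s y=w_s|d_s^\s y|$ with $u_t,w_s$ unitary. For $s\in\s$, let $t(s)$ be the first point of $\s_0\cap[s,1]$. Then $\sum_su_{t(s)}^*d_s^\s y=V_{\s_0}$, and hence
$$\sum_{s\in\s}\big\|(u_{t(s)}^*w_s-1)|d_s^\s y|^{1/2}\big\|_2^2=2\tau(V_\s)-2\tau(V_{\s_0})\le2\eps .$$
By the Cauchy--Schwarz inequality, $\|V_{\s_0}-V_\s\|_1\le\sqrt{2\eps}$.

The projection $e=\bigvee_s\one(|d_s^\s y|>R)$ has trace at most $1/R$. Therefore
$$\|(|d^\s y|-R)_+\|_1\le\tau(eV_\s)\le\int_0^{1/R}\mu_r(V_{\s_0})\,dr+\sqrt{2\eps}.$$
Fix $R$ so large that the right side is at most $2\sqrt\eps$. Since $\|y_\s^R\|_2^2\le R$, the family $y_\s^R$ has a weak limit $y^R\in L_2(\M)$. By \eqref{varlim} and \eqref{err}, $\var(y-y^R)\le4\sqrt\eps$.
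\end{proof}

\begin{proof}[Proof of Theorem \ref{H1}(ii)]
By part (i), \eqref{discr} and (F1), we have bounded inclusions
\begin{gather*}
\h_1^d+\h_1^c\subset\HH_1^c\subset\big\{x:\sup\nolimits_\s\|x\|_{H_1^c(\s)}<\infty\big\},\\
\h_1^d+\h_1^c+\h_1^r\subset\HH_1^c+\HH_1^r=\HH_1\subset\big\{x:\sup\nolimits_\s\|x\|_{H_1(\s)}<\infty\big\}.
\end{gather*}
It remains to reverse them. Let $x\in L_1(\M)$ satisfy $\sup_\s\|x\|_{H_1(\s)}\le1$. By \eqref{discr}, $x=a_\s+b_\s+c_\s$ with
$$\|d^\s a_\s\|_1+\|b_\s\|_{h_1^c(\s)}+\|c_\s\|_{h_1^r(\s)}\le C .$$
As $\s$ is finite, the $h_1^d(\s)$-norm is equivalent to the $L_1$-norm. After moving small errors and the initial values into $a_\s$, we may thus assume that $b_\s,c_\s\in\M$ and $\E_0b_\s=\E_0c_\s=0$.

Apply Lemma \ref{split}, after scaling, to $b_\s$ and $c_\s^*$. This gives $b_\s=\sum_kb_\s^k$ and $c_\s=\sum_kc_\s^k$. Put
$$g_\s^k=b_\s^k+c_\s^k,\qquad\eps_k=\lim_\s\big(\|b_\s^k\|_{h_1^c(\s)}+\|c_\s^k\|_{h_1^r(\s)}\big),$$
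so that $\sum_k\eps_k\le C$. Let $b^k$ and $c^k$ be the weak limits of $b_\s^k$ and $c_\s^k$. By (F2), the series $b=\sum_kb^k$ and $c=\sum_kc^k$ converge in $\h_1^c$ and $\h_1^r$, with norms at most $C$. By Lemma \ref{diag}, it suffices to prove that $\var(x-b-c)\le C$.

Fix a partition $\s_0$ with $N$ points, and an integer $L$. For $\s\supset\s_0$ and $K>L$, write
$$f_\s:=x-\sum_{k<L}g_\s^k=\Big(a_\s+\sum_{L\le k<K}g_\s^k\Big)+\sum_{k\ge K}g_\s^k .$$
For any operators $f=g+r$ and $0<\delta<1$, the inequality $\mu_{s+\delta}(f)\le\mu_s(g)+\mu_\delta(r)$ gives
$$\|f\|_1\le\|g\|_1+\int_0^\delta\mu_s(f)\,ds+\delta^{-3/2}\|r\|_{2/3}.$$
We apply this to each $d_t^{\s_0}f_\s$. By Lemma \ref{split}, the second and third terms add up to at most
$$\int_0^\delta\mu_s(d_t^{\s_0}x)\,ds+C2^L\delta^{1/2}+C\delta^{-3/2}2^{-K/2},$$
which does not depend on $\s$. Sum over $t\in\s_0$ and use $\|d^{\s_0}a_\s\|_1\le\|d^\s a_\s\|_1\le C$. Take the limit in $\s$, then let $K\to\infty$, and then let $\delta\to0$. By weak lower semicontinuity we obtain
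$$\Big\|d^{\s_0}\Big(x-\sum_{k<L}(b^k+c^k)\Big)\Big\|_1\le\lim_\s\|d^{\s_0}f_\s\|_1\le C+CN\sum_{k\ge L}\eps_k .$$
Letting $L\to\infty$ gives $\|d^{\s_0}(x-b-c)\|_1\le C$. Since $\s_0$ is arbitrary, $\var(x-b-c)\le C$.

If $\sup_\s\|x\|_{H_1^c(\s)}\le1$, the same argument applies with $c_\s=0$, and gives $x\in\h_1^d+\h_1^c$ with norm at most $C$.
\end{proof}

\section*{Appendix}

We record two questions which our arguments do not settle. The discrete estimate \eqref{cuc} has constant $1$, whereas the iterations of Section \ref{sstop} lose a large factor.

\begin{pb}
Does Theorem \ref{stop} hold with $C=1+\eps$ for every $\eps>0$?
\end{pb}

The proof of Theorem \ref{H1}(ii) relies on singular numbers, hence on the trace.

\begin{pb}
Does the analogue of Theorem \ref{H1}(ii) hold for filtrations of type III algebras with state preserving conditional expectations?
\end{pb}

\end{document}
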